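# The sumset phenomenon in arbitrary groups, with sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beiglböck, Bergelson and Fish proved that in a countable amenable group the product of two sets of positive upper Banach density is piecewise syndetic, and even piecewise Bohr. We prove piecewise syndeticity in every group. For densities with $\alpha+\beta<1$, some union of $\lceil\log\beta/\log(1-\alpha)\rceil$ translates of the product is thick, and this number is best possible. The Bohr theorem also extends to every group, once compact rotations are replaced by isometric extensions of boundaries; its literal form fails in free groups. In $\mathbb Z^d$ the optimal number of translates has order $\alpha^{-1}\log(2\alpha/\beta)$ for $\beta\le\alpha\le1/2$. We also answer a question of Björklund on spherical densities.

## 1. Introduction

Let $G$ be a discrete group. A set $T\subseteq G$ is *thick* if every finite $K\subseteq G$ has a right translate $Kt\subseteq T$. Put
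$$\tau(C)=\min\{|F| : F\subseteq G\text{ finite},\ FC\text{ thick}\},$$
with $\min\emptyset=\infty$. The set $C$ is *piecewise syndetic* if $\tau(C)<\infty$. A *Bohr set* is a set containing $\iota^{-1}(U)$, where $\iota$ is a homomorphism with dense image into a compact group and $U$ is non-empty and open. A set is *piecewise Bohr* if it contains the intersection of a Bohr set and a thick set.

A *mean* is a finitely additive probability measure defined on all subsets of $G$. In any group, the *upper Banach density* is
$$d^*(A)=\max_m\ \inf_{g\in G}m(gA)=\inf_w\ \max_{t\in G}\ \sum_s w(s)1_A(st).\tag{1}$$
Here $m$ ranges over means and $w$ over finitely supported probability measures. The two expressions agree by the minimax theorem. If $G$ is amenable, $d^*(A)$ is the maximum of $m(A)$ over left-invariant means, and it equals the usual density defined by Følner sets. These facts are proved in [Ba], where $d^*$ is the Solecki density $\sigma_R$.

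### Previous results

Suppose $d^*(A)\ge\alpha>0$ and $d^*(B)\ge\beta>0$.

**Amenable groups.** In $\mathbb Z$, Jin [J] proved that $A+B$ is piecewise syndetic, and Bergelson, Furstenberg and Weiss [BFW] proved that it is piecewise Bohr. Beiglböck, Bergelson and Fish [BBF] extended both results to countable amenable groups. Countability was removed by Di Nasso and Lupini [DL] and by Banakh [Ba].

**Bounds.** Di Nasso [DN] proved $\tau(A+B)\le1/(\alpha\beta)$ in $\mathbb Z$, and [DL] gives this bound in all amenable groups. The refinement in [D+] has the same order of magnitude. For finite abelian groups, Shkredov [Sh] proved $\tau(A+B)\le\alpha^{-1}\log(1/\beta)+1$.

**Non-amenable groups.** Extending work of Griesmer [Gr], Björklund and Fish [BF, Theorem 1.3] proved that $AB$ is piecewise Bohr in any countable group, provided the translates of $B$ carry an *invariant* mean giving $B$ positive mass. Their theorem also allows certain sparse sets $A$, a direction not pursued here. In the amenable case their Bohr set covers $G$ with at most $1/(\alpha\beta)$ translates.

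Piecewise syndeticity without an invariant mean was asserted in [BF, Theorem 1.1], for densities defined by random walks. Björklund [Bj, §1] reported that the proof is flawed and proved a substitute in which the finite set lies between the two factors. He left open whether $AB$ is piecewise syndetic when $A$ and $B$ have positive spherical density in a free group [Bj, §1.2].

### New results

**Theorem A.** *Let $\alpha,\beta\in(0,1)$ and let $k\ge2$ be an integer.*

1. *If $(1-\alpha)^k\le\beta$, then in every group, all sets with $d^*(A)\ge\alpha$ and $d^*(B)\ge\beta$ satisfy $\tau(AB)\le k$.*
2. *If $(1-\alpha)^k>\beta$, this conclusion fails in every sufficiently large finite symmetric group.*

Thus Jin's theorem holds in every group. For $\alpha+\beta<1$, the largest possible value of $\tau(AB)$, over all groups or over amenable groups, is exactly
$$\left\lceil\frac{\log\beta}{\log(1-\alpha)}\right\rceil .$$
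For $\alpha=1/2$ and $\beta=2^{-n}$ with $n\ge 2$, this is $n$, whereas $1/(\alpha\beta)=2^{n+1}$.

For the structure theorem we use the language of [Gl]. A *flow* is a compact Hausdorff $G$-space. A *boundary* is a minimal flow on which the orbit closure of every probability measure contains a point mass. Boundaries of amenable groups are single points. A factor map $\pi:Z\to\Pi$ is *isometric* if there is a continuous $G$-invariant function on $\{(z,z'):\pi(z)=\pi(z')\}$ that is a metric on each fibre.

**Theorem B.** *Let $G$ be any group, and let $d^*(A)\ge\alpha>0$ and $d^*(B)\ge\beta>0$. There are a minimal flow $Z$ that is an isometric extension of a boundary, a point $z\in Z$, a non-empty open set $U\subseteq Z$ and a thick set $T$ such that*
$$AB\supseteq T\cap R,\qquad R=\{g\in G:gz\in U\}.$$
*If $G$ is amenable, then $R$ is a Bohr set. In that case, given $k$ with $(1-\alpha)^k<\beta$, one can arrange that $k$ left translates of $R$ cover $G$.*

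Theorem B contains the main theorem of [BBF]. In Jin's original setting the number of translates can be reduced further.

**Theorem C.** *There are constants $c>0$ and $C_d<\infty$ with the following property. Let $0<\beta\le\alpha\le1/2$. All $A,B\subseteq\mathbb Z^d$ with $d^*(A)\ge\alpha$ and $d^*(B)\ge\beta$ satisfy*
$$\tau(A+B)\le\frac{C_d}{\alpha}\log\frac{2\alpha}{\beta},$$
*and some such pair satisfies $\tau(A+B)\ge\frac c\alpha\log\frac{2\alpha}\beta$.*

For $\alpha=\beta$ this replaces Di Nasso's $\alpha^{-2}$ by the optimal $O(\alpha^{-1})$. By pulling back, the upper bound also holds in finite abelian groups with $d$ generators. In particular, it removes the logarithm from Shkredov's bound for sets of comparable size in cyclic groups. We do not know whether $C_d$ can be taken independent of $d$.

The last theorem shows that two other natural extensions of [BBF] are false.

**Theorem D.** *Let $G$ be the free group of rank two.*

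1. *For each $\varepsilon>0$ there is a set $A$ with $d^*(A)>\frac12-\varepsilon$ such that $AA$ is not piecewise Bohr.*
2. *There are sets $A,B$, each containing at least $1/12$ of every sphere of positive radius about the identity, such that $AB$ is not piecewise syndetic.*

Part 1 shows that the boundary in Theorem B cannot be omitted. Part 2 answers Björklund's question negatively.

## 2. Notation and an embedding lemma

Let $X$ be the Stone–Čech compactification of $G$, with the action extending left multiplication. We identify subsets of $G$ with their closures in $X$, which are clopen. We also identify bounded functions on $G$ with continuous functions on $X$, and means with Radon probability measures on $X$. Measures carry the weak\* topology and the action $(g\lambda)(E)=\lambda(g^{-1}E)$.

Write $R\prec C$ if every finite subset of $R$ has a right translate contained in $C$. This relation is transitive. If $R\prec C$ and $R$ is thick, then $C$ is thick.

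The first lemma adapts the averaging argument of [BBF, Lemma 4.2].

**Lemma 1.** *Let $m$ be any mean, let $A\subseteq G$, and let $d^*(B)\ge\beta$. There is a measure $0\le\lambda\le m$ with $\lambda(X)\ge\beta$ such that*
$$R_\lambda:=\{g:\lambda(g^{-1}A)>0\}\prec AB.$$

*Proof.* Choose a net of finitely supported probability measures $w_i\to m$. Choose a mean $\nu$ with $\nu(sB)\ge\beta$ for all $s$. The function $\sum_s w_i(s)1_{sB}$ takes finitely many values and has $\nu$-integral at least $\beta$. It is therefore at least $\beta$ at some $t_i\in G$. Equivalently, $w_i(t_iB^{-1})\ge\beta$.

Pass to a subnet along which the restrictions of $w_i$ to $t_iB^{-1}$ converge, and call the limit $\lambda$. Then $0\le\lambda\le m$ and $\lambda(X)\ge\beta$. If $K\subseteq R_\lambda$ is finite, then for large $i$ we have $g^{-1}A\cap t_iB^{-1}\ne\emptyset$ for every $g\in K$. This says that $Kt_i\subseteq AB$. ∎

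## 3. Proof of Theorem A

As in [BBF, §3], we enlarge $A$ by finitely many translates and then apply a criterion for thickness. In place of invariant means we use stationary means, following [FG, BF].

### 3.1. Stationary means

Until §3.3, the group $G$ is countable. Fix a symmetric probability measure $p$ on $G$ with $p(g)>0$ for all $g$, and put
$$p_N=\frac1N\sum_{n=1}^Np^{*n},\qquad (M\psi)(x)=\sum_gp(g)\psi(gx).$$
A mean $m$ is *stationary* if $m=\sum_gp(g)\,gm$. We need three standard facts.

**(S1)** Every non-empty closed convex invariant set of means contains a stationary mean. This follows from the Markov–Kakutani theorem.

**(S2)** Let $m$ be stationary. Since $gm\le m/p(g)$, the action preserves null sets. By Jensen's inequality, $M$ is a contraction of real $L^2(m)$. If $M\psi=\psi$, then $\psi$ is $G$-invariant almost everywhere, because
$$\sum_gp(g)\|\psi\circ g-\psi\|^2=2\|\psi\|^2-2\langle M\psi,\psi\rangle=0.$$

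**(S3)** Let $m$ be an extreme point of the set of stationary means. The normalized restriction of $m$ to an invariant set of positive measure is stationary, so invariant functions are constant almost everywhere. By (S2) and the mean ergodic theorem for contractions,
$$\sum_gp_N(g)1_{g^{-1}A}=\frac1N\sum_{n=1}^NM^n1_A\longrightarrow m(A)\quad\text{in }L^2(m).\tag{2}$$

### 3.2. The countable case

**Lemma 2.** *Let $m$ be a stationary mean and let $d^*(B)\ge\beta$. If $C\subseteq G$ satisfies $m(C)>1-\beta$, then $CB$ is thick.*

*Proof.* By (1) and (S1), there is a stationary mean $\nu$ with $\nu(sB)\ge\beta$ for **every** $s\in G$. For $\psi\in L^2(\nu)$, define a bounded function on $G$ by
$$f_\psi(s)=\langle1_{sB},\psi\rangle_{L^2(\nu)}.$$
By the Riesz representation theorem there is $\phi\in L^2(\nu)$ such that
$$\langle\phi,\psi\rangle=\int f_\psi\,dm\qquad\text{for all }\psi\in L^2(\nu).$$
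Taking $\psi=1$ gives $\int\phi\,d\nu\ge\beta$.

Since $p$ is symmetric, $M1_{sB}=\sum_gp(g)1_{gsB}$. Hence
$$f_{M^*\psi}(s)=\sum_gp(g)f_\psi(gs),$$
where $M^*$ is the adjoint on $L^2(\nu)$ and the sum converges uniformly in $s$. Stationarity of $m$ gives $\langle\phi,M^*\psi\rangle=\langle\phi,\psi\rangle$. Thus $M\phi=\phi$. By (S2), the set $Y=\{\phi\ge\beta\}$ is invariant up to $\nu$-null sets. Also $\nu(Y)>0$, because $\int\phi\,d\nu\ge\beta$.

Let $E=Y\setminus CB$. The function $f_{1_E}(s)=\nu(sB\cap E)$ vanishes on $C$ and is at most $\nu(E)$ elsewhere. Therefore
$$\beta\,\nu(E)\le\langle\phi,1_E\rangle\le(1-m(C))\,\nu(E),$$
which forces $\nu(E)=0$.

So each $g^{-1}CB$ contains $Y$ up to a null set. For finite $K$, the clopen set $\bigcap_{g\in K}g^{-1}CB$ thus has positive measure and contains some $t\in G$. Then $Kt\subseteq CB$. ∎

The next proposition assumes less about $A$ than Theorem A does.

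**Proposition 3.** *Suppose that some stationary mean gives $A$ mass at least $\alpha>0$, and that $d^*(B)\ge\beta>0$. If $k\ge2$ and $(1-\alpha)^k\le\beta$, then $\tau(AB)\le k$.*

*Proof.* By the Krein–Milman theorem there is an extreme stationary mean $m$ with $a:=m(A)\ge\alpha$. Pairing (2) with $1_E$ gives
$$\sup_{f\in G}m(fA\cap E)\ge a\,m(E)\qquad(E\subseteq G).\tag{3}$$
Put $u_j=\inf\{1-m(FA):|F|\le j\}$. Then $u_1\le1-a$. Applying (3) to $E=G\setminus FA$ gives $u_{j+1}\le(1-a)u_j$. Hence
$$u_k\le(1-a)^{k-2}u_2\le(1-a)^{k-1}u_1\le(1-a)^k\le\beta.\tag{4}$$
If $u_k<\beta$, then $m(FA)>1-\beta$ for some $F$ with $|F|\le k$, and Lemma 2 finishes the proof.

Otherwise equality holds throughout (4), so $a<1$, $u_1=1-a$ and $u_2=(1-a)^2$. We show that in this case $AB$ itself is thick.

The value of $u_1$ gives $m(fA)\le a$ for all $f$. By stationarity and the full support of $p$, it follows that $m(fA)=a$ for all $f$. The value of $u_2$ then gives $m(fA\cap f'A)\ge a^2$ for all $f,f'$. So the vectors $v_g=1_{g^{-1}A}-a$ in $L^2(m)$ satisfy
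$$0\le\langle v_g,v_{g'}\rangle\le1.$$

Take $\lambda$ from Lemma 1 and let $h=d\lambda/dm$, so that $0\le h\le1$. By the Cauchy–Schwarz inequality and (2),
$$
\begin{aligned}
\sum_gp_N(g)\langle v_g,h\rangle^2
&=\Big\langle\sum_gp_N(g)\,v_g\otimes v_g,\ h\otimes h\Big\rangle\\
&\le\Big(\sum_{g,g'}p_N(g)p_N(g')\langle v_g,v_{g'}\rangle^2\Big)^{1/2}
\le\Big\|\sum_gp_N(g)v_g\Big\|\longrightarrow0.
\end{aligned}
$$
For fixed $s\in G$ we have $p(s)p_N(g)\le(p*p_N)(sg)$. Also $\|p*p_N-p_N\|_1\le2/N$. Hence $\sum_gp_N(g)\langle v_{sg},h\rangle^2\to0$ as well.

Given a finite set $K$, we can therefore choose $g$ with $|\langle v_{sg},h\rangle|<a\beta$ for all $s\in K$. Then
$$\lambda((sg)^{-1}A)=a\lambda(X)+\langle v_{sg},h\rangle>0\qquad(s\in K).$$
Thus $R_\lambda$ is thick, and so is $AB$. ∎

If $d^*(A)\ge\alpha$, then (1) and (S1) give a stationary mean with $m(A)\ge\alpha$. This proves Theorem A(1) for countable groups.

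### 3.3. Uncountable groups

Suppose Theorem A(1) fails in $G$. For each $F$ with $|F|\le k$, choose a finite set $K_F$ with no right translate inside $FAB$. For each finitely supported probability measure $w$ with rational weights, use (1) to choose $t_w,t'_w\in G$ with
$$\sum_sw(s)1_A(st_w)\ge\alpha,\qquad\sum_sw(s)1_B(st'_w)\ge\beta.$$

Closing under these choices countably many times gives a countable subgroup $H$ that contains $K_F$ whenever $F\subseteq H$, and contains $t_w,t'_w$ whenever $w$ is supported in $H$. Rational weights suffice in (1), so $A\cap H$ and $B\cap H$ have densities at least $\alpha$ and $\beta$ in $H$.

The countable case gives $F\subseteq H$ with $|F|\le k$ such that $F(A\cap H)(B\cap H)$ is thick in $H$. This set contains a right translate of $K_F$, a contradiction.

### 3.4. Sharpness

In a finite group, $d^*$ is normalized cardinality and the only thick set is the whole group. Let $G=S_n$, and fix $I\subseteq\{1,\dots,n\}$ with $|I|=\lceil\alpha n\rceil$. Put
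$$A=\{g:g^{-1}(1)\in I\},\qquad B=\{g:g(1),\dots,g(k)\notin I\}.$$
Then $d^*(A)\ge\alpha$, and as $n\to\infty$,
$$d^*(B)=\prod_{j=0}^{k-1}\frac{n-|I|-j}{n-j}\longrightarrow(1-\alpha)^k>\beta.$$

An element of $AB$ sends none of $1,\dots,k$ to $1$. So an element of $fAB$ sends none of them to $f(1)$. Given $F$ with $|F|\le k$, choose a permutation $g$ with
$$\{f(1):f\in F\}\subseteq\{g(1),\dots,g(k)\}.$$
Then $g\notin FAB$. Hence $\tau(AB)>k$, which completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

**Step 1: the flow.** Let $a=d^*(A)$. By Zorn's lemma, the set of means $\{m:m(gA)\ge a\text{ for all }g\}$ contains a minimal non-empty closed convex invariant set $Q$. The closure $\Pi$ of the set of extreme points of such a $Q$ is a boundary [Gl, Theorem III.2.3].

Fix $m_0\in\Pi$, and let $\lambda_0\le m_0$ be given by Lemma 1. The space
$$\Omega=\{(m,\lambda):m\in\Pi,\ 0\le\lambda\le m\}$$
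is a flow under the diagonal action. Let $Z$ be a minimal subflow of the orbit closure of $(m_0,\lambda_0)$. The projection $Z\to\Pi$ is onto, since $\Pi$ is minimal. Every $(m,\lambda)\in Z$ has $\lambda(X)=b$, where $b:=\lambda_0(X)\ge\beta$.

**Step 2: the extension is isometric.** For a mean $m$ and a signed measure $\kappa$ with $|\kappa|\le2m$, put
$$\mathcal E(m,\kappa)=\Big\|\frac{d\kappa}{dm}\Big\|_{L^2(m)}^2=\sup_{f\in C(X,\mathbb R)}\Big(2\int f\,d\kappa-\int f^2\,dm\Big).$$
The second formula shows that $\mathcal E$ is lower semicontinuous and $G$-invariant. It attains its minimum over $Z$ on a non-empty closed invariant set. By minimality, it equals a constant $c_0$ on $Z$.

For $(m,\lambda)$ and $(m,\lambda')$ in $Z$, define $\rho=\mathcal E(m,\lambda-\lambda')^{1/2}$. This function is invariant and lower semicontinuous, and it is a metric on each fibre. The parallelogram law gives
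$$\rho^2=4c_0-\mathcal E(m,\lambda+\lambda'),$$
so $\rho$ is also upper semicontinuous. Hence $Z\to\Pi$ is isometric.

**Step 3: the open set.** Let $O=\{(m,\lambda)\in\Omega:\lambda(A)>0\}$ and $V=O\cap Z$. These are open in $\Omega$ and $Z$ respectively.

Suppose $V$ is empty, and take $(m,\lambda)\in Z$. Then $\lambda(gA)=0$ for all $g$, so $(m-\lambda)(gA)\ge a$ for all $g$. Thus $b<1$, and the mean $(m-\lambda)/(1-b)$ shows that $d^*(A)\ge a/(1-b)>a$. This contradiction shows that $V\ne\emptyset$.

Fix $\varepsilon>0$ so small that
$$U=\{(m,\lambda)\in Z:\lambda(A)>\varepsilon\}$$
is non-empty. Note that $\overline U\subseteq V$.

Fix $z_0\in Z$. Suppose $K$ is finite and $Kz_0\subseteq V$. Since $z_0$ lies in the orbit closure of $(m_0,\lambda_0)$, there is $t\in G$ with $Kt(m_0,\lambda_0)\subseteq O$. This means $Kt\subseteq R_{\lambda_0}$. By Lemma 1,
$$\{g:gz_0\in V\}\prec AB.\tag{5}$$

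**Step 4: the thick set.** The set
$$J=\{(x,y)\in X\times Z:\ gx\in AB\text{ whenever }g\in G\text{ and }gy\in V\}$$
is closed and invariant. By (5), the clopen sets $g^{-1}AB$ with $gz_0\in V$ have the finite intersection property. Hence $J\ne\emptyset$.

We use two standard facts from [HS]. First, $X$ is a semigroup that acts on every flow by $xy=\lim_{g\to x}gy$, and this action preserves closed invariant sets. Second, the smallest two-sided ideal of $X$ is a union of groups.

Acting on a point of $J$ by an element of this ideal, we obtain $(x,y)\in J$ such that $x$ lies in a group contained in $X$. Let $u$ be the identity of that group, let $x'$ be the inverse of $x$ in it, and put $z=x'y$. With $e$ the identity of $G$,
$$x\cdot(e,z)=(x,uy)=u\cdot(x,y)\in J.$$
So the orbit closure of $(e,z)$ meets $J$.

The open set
$$W=(AB\times Z)\cup\big(X\times(Z\setminus\overline U)\big)$$
contains $J$. For finite $K$, the open set $\bigcap_{s\in K}s^{-1}W$ also contains $J$, and so it meets the orbit of $(e,z)$. Therefore $T=\{g:(g,gz)\in W\}$ is thick. If $g\in T$ and $gz\in U$, then $g\in AB$. This proves the first assertion.

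**Step 5: amenable groups.** If $G$ is amenable, then $\Pi$ is a point. So $G$ acts isometrically on the compact metric space $(Z,\rho)$. The closure $\Gamma$ of its image in the isometry group is compact. The set $R$ is the preimage of the non-empty open set $\{\gamma\in\Gamma:\gamma z\in U\}$, so it is a Bohr set.

For the last assertion, take $Q=\{m\}$, where $m$ is an extreme invariant mean with $m(A)=a$. The vector of least norm in the closed convex hull of $\{1_{fA}:f\in G\}\subseteq L^2(m)$ is invariant, so it is the constant $a$. Hence (3) holds.

If $(1-\alpha)^k<\beta$, iterating (3) gives $F$ with $|F|\le k$ and $m(FA)>1-\beta$. Every $(m,\lambda)\in Z$ then has $\lambda(FA)>0$, so $FV=Z$. By compactness, $FU=Z$ if $\varepsilon$ in Step 3 is small enough. Then $FR=G$. ∎

**Remark.** The conclusion of Theorem B can be strictly stronger than piecewise syndeticity in non-amenable groups too. Let $G=H\times\mathbb Z$, with $H$ any group. Let $S\subseteq\mathbb Z$ be syndetic but not piecewise Bohr [BFW, Theorem 4.3]. Then $H\times S$ is syndetic and has positive density.

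Suppose $H\times S\supseteq T\cap R$ as in Theorem B. For each finite $K$ choose $t_K$ with $Kt_K\subseteq T$, and let $z'$ be a cluster point of the net $(t_Kz)$. Then $\{g:gz'\in U\}\prec H\times S$. Replacing $z'$ by a translate, we may assume $z'\in U$. Central elements act trivially on boundaries, so $\mathbb Z$ acts isometrically on the fibre of $z'$. Thus $R'=\{n\in\mathbb Z:nz'\in U\}$ is a Bohr set with $R'\prec S$. By [BBF, Lemma 5.4] this makes $S$ piecewise Bohr, a contradiction.

## 5. Proof of Theorem C

We enlarge both sets by the same progression $P$. This costs only $|P+P|$ translates, rather than $|P|^2$. The progression is found by an average modelled on the Minkowski–Hlawka argument. Write $\mathbb T=\mathbb R/\mathbb Z$.

**Lemma 4.** *Let $0<\eta\le1$, and let $\sigma$ be a positive Borel measure on $\mathbb T^d\setminus\{0\}$ of mass at most $2$. There is a probability measure $w$ on $\mathbb Z^d$ with finite support $P$ such that*
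$$|P+P|=O_d(1/\eta),\qquad\int|\hat w|^2\,d\sigma\le\eta.$$

*Proof.* Put $r=d+1$, and let $L$ be a positive integer. Let $u$ be the uniform measure on $\{0,\dots,L-1\}$, and put $\Phi=|\hat u|^{2d}$. Then
$$\Phi\le|\hat u|^2,\qquad\Phi(x)\le(2L\|x\|)^{-2d},$$
where $\|x\|$ is the distance to the nearest integer.

For $\mathbf v=(v_1,\dots,v_r)\in(\mathbb Z^d)^r$, let $w_{\mathbf v}$ be the law of $\sum_in_iv_i$, where the $n_i$ are independent with law $u^{*d}$. Its support $P$ satisfies $|P+P|\le(2dL)^r$, and
$$|\hat w_{\mathbf v}(\theta)|^2=\prod_{i=1}^r\Phi(\theta\cdot v_i).$$

Choose the $v_i$ independently and uniformly from $[-N,N)^d\cap\mathbb Z^d$. Let $\mathcal G$ be the event that they generate $\mathbb Z^d$. By [MRW], as $N\to\infty$,
$$\mathbb P(\mathcal G)\longrightarrow\gamma_d:=\prod_{j=2}^{d+1}\zeta(j)^{-1}>0.$$
For $d=1$ this is the classical density of coprime pairs.

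Fix $\theta\ne0$, and let $H$ be the closure of $\theta\cdot\mathbb Z^d$ in $\mathbb T$. As $N\to\infty$, the vector $(\theta\cdot v_i)_i$ equidistributes in $H^r$. On the event $\mathcal G$ this vector is non-zero. Hence
$$\limsup_N\ \mathbb E\big[1_{\mathcal G}\,|\hat w_{\mathbf v}(\theta)|^2\big]\le I_H:=\int_{H^r\setminus\{0\}}\prod_{i=1}^r\Phi(x_i)\,dx,$$
where $dx$ is Haar probability measure.

We claim that $I_H\le2^rL^{-r}$. If $H=\mathbb T$ or $|H|\ge L$, Parseval's identity gives $\int_H|\hat u|^2=1/L$, so $I_H\le L^{-r}$. If $|H|=q<L$, then
$$\sum_{x\in H\setminus\{0\}}\Phi(x)\le2\sum_{j\ge1}\Big(\frac q{2Lj}\Big)^{2d}\le(q/L)^{2d}\le(q/L)^r\le1.$$
Consequently
$$I_H\le q^{-r}\Big(\big(1+(q/L)^r\big)^r-1\Big)\le2^rL^{-r},$$
which proves the claim.

The integrands are bounded by $1$, so the reverse Fatou lemma gives
$$\limsup_N\ \mathbb E\Big[1_{\mathcal G}\int|\hat w_{\mathbf v}|^2\,d\sigma\Big]\le2^{r+1}L^{-r}.$$
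Some $\mathbf v$ therefore satisfies $\int|\hat w_{\mathbf v}|^2d\sigma\le2^{r+2}\gamma_d^{-1}L^{-r}$. Take $L=\lceil(2^{r+2}/(\gamma_d\eta))^{1/r}\rceil$. ∎

**Upper bound.** Choose extreme, hence ergodic, invariant means $m$ and $m'$ with $a:=m(A)\ge\alpha$ and $b:=m'(B)\ge\beta$. Let $\sigma_A$ and $\sigma_B$ be the spectral measures of $1_A-a\in L^2(m)$ and $1_B-b\in L^2(m')$. Their masses are at most $a$ and $b$. By ergodicity, neither has an atom at $0$.

Apply Lemma 4 with $\sigma=\sigma_A/a+\sigma_B/b$ and $\eta=\alpha$. The function $f=\sum_nw(n)1_{n+A}$ is supported on $P+A$ and has $m$-integral $a$. Moreover,
$$\int f^2\,dm=a^2+\int|\hat w|^2\,d\sigma_A\le a^2+a\alpha.$$
The Cauchy–Schwarz inequality gives $m(P+A)\ge a^2/(a^2+a\alpha)$. The same argument applies to $B$. Thus
$$d^*(P+A)\ge\frac a{a+\alpha}\ge\frac12,\qquad d^*(P+B)\ge\frac b{b+\alpha}\ge\frac\beta{2\alpha}.$$

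By Theorem A, there is $F$ with $|F|\le\max\{2,\lceil\log_2(2\alpha/\beta)\rceil\}$ such that $F+P+P+A+B$ is thick. Hence
$$\tau(A+B)\le|F|\,|P+P|\le\frac{C_d}\alpha\log\frac{2\alpha}\beta.$$

**Lower bound.** We use the standard random construction (compare [N]). For every $N\ge2$ there is $S\subseteq\mathbb Z/N$ with $|S|\ge N/2$ such that at least $c_1\log N$ translates of $S$ are needed to cover $\mathbb Z/N$. Here $c_1>0$ is absolute.

It suffices to prove this for large $N$. Choose $S$ uniformly among all subsets, and put $k=\lfloor\frac12\log_2N\rfloor$. For a fixed $k$-element set $F$, there are at least $N/k^2$ pairwise disjoint sets of the form $x-F$. If $F+S=\mathbb Z/N$, then $S$ meets all of them. This has probability at most
$$(1-2^{-k})^{N/k^2}\le\exp(-\sqrt N/k^2).$$
The sum of these probabilities over the at most $N^k$ choices of $F$ tends to $0$. Since $\mathbb P(|S|\ge N/2)\ge1/2$, a suitable $S$ exists.

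Now take $q=\lfloor1/(2\alpha)\rfloor$ and $N=\lfloor2\alpha/\beta\rfloor$, and put
$$A=\{qn:n\bmod N\in S\},\qquad B=qN\mathbb Z.$$
These sets have densities at least $\alpha$ and $\beta$, and $A+B=A$. The periodic set $F+A$ is thick only if it equals $\mathbb Z$. This requires at least $c_1\log N$ elements of $F$ in each residue class modulo $q$. Hence
$$\tau(A+B)\ge c_1q\log N\ge\frac{c_1}{8\alpha}\log\frac{2\alpha}\beta.$$
For $d>1$, take Cartesian products with $\mathbb Z^{d-1}$. ∎

## 6. Proof of Theorem D

Let $G$ be freely generated by $\mathsf a$ and $\mathsf b$.

### 6.1. A product that is not piecewise Bohr

We use a counting quasimorphism of Brooks [Br]. Let $\varphi(g)$ be the number of occurrences of $\mathsf{ab}$ in the reduced word of $g$, minus the number of occurrences of $\mathsf b^{-1}\mathsf a^{-1}$. Then $\varphi(g^{-1})=-\varphi(g)$. On a concatenation without cancellation, $\varphi$ is additive up to an error of at most $1$. Writing $g=g_1s$, $h=s^{-1}h_1$ and $gh=g_1h_1$, all without cancellation, gives
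$$|\varphi(gh)-\varphi(g)-\varphi(h)|\le3.\tag{6}$$

Let $\ell$ be a positive integer, let $N=2\ell+12$, and put
$$A=\{g:\varphi(g)\bmod N\in\{0,\dots,\ell-1\}\}.$$
Let $m$ be a cluster point of the uniform measures on $\{(\mathsf{ab})^j:1\le j\le n\}$. For fixed $g$, the quantity $\varphi(g(\mathsf{ab})^j)-j$ is eventually constant in $j$. So $m(g^{-1}A)=\ell/N$ for every $g$. Hence $d^*(A)\ge\ell/N$, which exceeds $\frac12-\varepsilon$ for large $\ell$. By (6),
$$\varphi(AA)\subseteq\{-3,\dots,2\ell+1\}+N\mathbb Z.\tag{7}$$

Suppose $AA\supseteq T\cap\iota^{-1}(U)$, where $T$ is thick, $\iota:G\to\Gamma$ has dense image in a compact group, and $U$ is non-empty and open. Choose an identity neighbourhood $V$ and a non-empty open set $U'$ with $VU'\subseteq U$.

Positive powers of $(\iota(\mathsf a),\iota(\mathsf b))$ come arbitrarily close to the identity of $\Gamma^2$. So there is $n\ge1$ such that $h=\mathsf a^n\mathsf b^n$ satisfies $\iota(h^j)\in V$ for $0\le j<N$.

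The set $\{t:h^jt\in T\text{ for }0\le j<N\}$ is thick. It meets $\iota^{-1}(U')$, because finitely many left translates of $\iota^{-1}(U')$ cover $G$. For $t$ in the intersection, we have $h^jt\in AA$ for all $0\le j<N$.

However, $\varphi(h^j)=j$. Choose $j$ in this range with $j+\varphi(t)\equiv2\ell+5\pmod N$. By (6),
$$\varphi(h^jt)\in\{2\ell+2,\dots,2\ell+8\}+N\mathbb Z,$$
which contradicts (7). ∎

### 6.2. Spherical density does not suffice

Let $S$ be the set of reduced words that have no prefix of the form $w\mathsf a^j$ with $|w|=j\ge2$. Let $A$ consist of the words in $S$ that end in $\mathsf a$, and let $B$ consist of those that begin with $\mathsf a$.

Consider a uniformly random reduced word of a given positive length. It lies outside $S$ with probability at most $\sum_{j\ge2}3^{-j}=1/6$. It ends in $\mathsf a$ with probability $1/4$, and it begins with $\mathsf a$ with probability $1/4$. So $A$ and $B$ each contain at least $1/12$ of every sphere of positive radius.

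Let $\partial G$ be the compact space of infinite reduced words, on which $G$ acts minimally. For $C\subseteq G$, let $\Lambda(C)\subseteq\partial G$ be the set of accumulation points of $C$.

We first check that $\Lambda(T)=\partial G$ for every thick set $T$. Take finite sets $K_n\uparrow G$ and elements $t_n$ with $K_nt_n\subseteq T$. If $(t_n)$ has a constant subsequence, then $T=G$. Otherwise a subsequence converges to some $\xi\in\partial G$. The closed set $\Lambda(T)$ then contains the dense orbit $G\xi$.

Since $\Lambda(FC)=F\Lambda(C)$ for finite $F$, Baire's theorem shows that $\Lambda(C)$ is non-meagre whenever $C$ is piecewise syndetic.

Every reduced word can be extended to one of the forbidden prefixes, so $\Lambda(S)$ is nowhere dense. There is no cancellation in a product $uv$ with $u\in A$ and $v\in B$. If such products $u_nv_n$ converge to $\xi\in\partial G$, then along a subsequence either $u_n\to\xi$ or $u_n$ is constant. Hence
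$$\Lambda(AB)\subseteq\Lambda(S)\cup\bigcup_{u\in A}u\Lambda(S).$$
This set is meagre, so $AB$ is not piecewise syndetic. ∎

The distributions of simple random walk on $G$ are uniform on each sphere, and their mass at the identity tends to zero. So every Cesàro limit mean of the walk gives both $A$ and $B$ mass at least $1/12$. Thus the statement of [BF, Theorem 1.1] is false. Likewise, in Proposition 3 the hypothesis on $B$ cannot be weakened to the one on $A$.
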